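\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\finis}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf Uniqueness of Conservative Solutions to the Camassa--Holm Equation via an $L^1$ Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bressan, Chen and Zhang that the Camassa--Holm equation has exactly one conservative solution for each initial datum in $H^1(\R)$. The graph of a solution is parametrized by position plus cumulative energy. In this parametrization the nonlocal terms depend Lipschitz continuously on the graph, in a norm that contains no derivatives. Two solutions can then be compared by a weighted $L^1$ estimate, without characteristics and without an evolution equation for the slope.
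\end{abstract}

\section{Introduction}

We consider the Camassa--Holm equation \cite{CH} on the real line,
\begin{equation}\label{CH}
u_t+uu_x+P_x=0,\qquad u(0,\cdot)=u_0\in H^1(\R),
\end{equation}
where
\begin{equation}\label{P}
P\doteq K*\Big(u^2+\frac{u_x^2}{2}\Big),\qquad K(x)\doteq\frac12e^{-|x|}.
\end{equation}
The slope $u_x$ can blow up in finite time, after which a solution may have many continuations. The conservative ones are those that keep satisfying the balance law
\begin{equation}\label{bal}
(u_x^2)_t+(uu_x^2)_x=2(u^2-P)u_x .
\end{equation}
Global conservative solutions were constructed by Bressan and Constantin \cite{BC}, and by Holden and Raynaud \cite{HR}. Distances for which the resulting flow is Lipschitz continuous were found in \cite{BF,GHR,CGH}.

That there are no other conservative solutions was proved by Bressan, Chen and Zhang \cite{BCZ}. Since $u$ need not be Lipschitz continuous, several characteristics may leave one point. Their proof selects one by means of \eqref{bal} and computes the variation of $u$ along it. It then differentiates the selected flow with respect to the initial point, follows the angle $2\arctan u_x$ through its singular values along almost every characteristic, and finally appeals to uniqueness for a nonlocal semilinear system. The later proofs known to us for conservative solutions of equations of Camassa--Holm type, such as \cite{Zhu,MY,CCY}, follow this scheme. For dissipative solutions see \cite{J,G}.

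The aim of this note is to show that these constructions can be dispensed with. Define $X(t,\beta)$ and $U(t,\beta)$ by
\[
X+\int_{-\infty}^{X}(u^2+u_x^2)(t,x)\,dx=\beta,\qquad U=u(t,X).
\]
The argument has two parts.
\begin{itemize}
\item The functions $X,U$ solve the transport equations
\begin{equation}\label{sys}
X_t+GX_\beta=U,\qquad U_t+GU_\beta=-Q,
\end{equation}
where $Q=P_x(t,X)$ and $G=U\big(1+U^2-2P(t,X)\big)$ are Lipschitz continuous in $\beta$. We get the first equation from Fubini's theorem, applied to the region between two graphs, and the second from the chain rule, applied to a local average of $u$.
\item Although $P$ is defined through $u_x^2$, the coefficients $G$ and $Q$ are Lipschitz functionals of $(X,U)$ in a weighted $L^1$ norm. Hence Gronwall's lemma applies to \eqref{sys} as it stands, and the slopes of two solutions never have to be compared.
\end{itemize}

Several ingredients come from earlier work. The parameter $\beta$ is the normalization of Lagrangian coordinates used in \cite{HR}. The idea of attaching such a parameter to an arbitrary conservative solution, so that the transport speed becomes Lipschitz continuous, is due to \cite{BCZ}. Grunert and Holden \cite{GH} proved uniqueness for the Hunter--Saxton equation by deriving the analogue of \eqref{sys} from estimates along characteristics; there the source term is an affine function of $\beta-X$. Carrillo, Grunert and Holden \cite{CGH} applied integral estimates to a related system of three transport equations for \eqref{CH}, with a different parameter, to prove stability of the solutions constructed in \cite{HR}. Finally, the averaging identity \eqref{avg} is a form of a device of Dafermos \cite{D1,D2}, and its remainder is estimated much as in \cite[Lemma~2]{BCZ}. Our contribution is the direct derivation of \eqref{sys} from the weak formulation, together with the estimate of Lemma~3, which closes the argument at that level.

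Section~2 contains the definitions and the statement of the theorem. In Section~3 we prove conservation of energy, the equations \eqref{sys}, and the bound on the nonlocal terms. Section~4 compares two solutions.

\section{Basic definitions and results}

Let $\|u\|_{H^1}^2=\int(u^2+u_x^2)\,dx$; integrals without limits are over $\R$. If $u\in H^1(\R)$, then $\|u\|_{L^\infty}\le\|u\|_{H^1}$, and the function $P$ in \eqref{P} belongs to $W^{2,1}(\R)\subset C^1(\R)$, with
\begin{equation}\label{Pfacts}
P-P_{xx}=u^2+\frac{u_x^2}{2},\qquad |P_x|\le P\le\|u\|_{H^1}^2,\qquad \|P\|_{L^1}\le\|u\|_{H^1}^2 .
\end{equation}
We shall use the weights $\omega(x)=e^{-\ve|x|}$ with $0<\ve\le1/2$. Since $\omega(x-y)/\omega(x)$ lies between $e^{-|y|/2}$ and $e^{|y|/2}$, they satisfy
\begin{equation}\label{weight}
\tfrac23\,\omega\le K*\omega\le2\,\omega .
\end{equation}
The following two definitions are those of \cite{BCZ}.

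\head{Definition 1.} {\it A function $u$, H\"older continuous on $[0,T]\times\R$, is a solution of \eqref{CH} on $[0,T]$ if $u(0)=u_0$, if $u(t)\in H^1(\R)$ for every $t$, and if $t\mapsto u(t)$ is a Lipschitz curve in $L^2(\R)$ whose derivative equals $-uu_x-P_x$ for a.e.~$t$.}

\head{Definition 2.} {\it Let $u$ be a solution on every interval $[0,T]$. It is called conservative if \eqref{bal} holds in the sense of distributions, with initial value $u_{0,x}^2$. That is, $u_x^2$ and $(u^2-P)u_x$ are locally integrable on $[0,\infty)\times\R$, and for all $\varphi\in C^1_c(\R^2)$}
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\Big[u_x^2(\varphi_t+u\varphi_x)+2(u^2-P)u_x\varphi\Big]dx\,dt+\int u_{0,x}^2\,\varphi(0,x)\,dx=0 .
\end{equation}

As in \cite{BCZ}, existence is taken from Bressan and Constantin.

\head{Theorem 1} (\cite{BC}){\bf.} {\it For every $u_0\in H^1(\R)$, the problem \eqref{CH} has a conservative solution, defined for all $t\ge0$.}

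\medskip
Here is the result to be proved. The proof of its uniqueness part makes no use of Theorem~1, nor of any other result on the Camassa--Holm equation.

\head{Theorem 2} (\cite{BCZ}){\bf.} {\it For every $u_0\in H^1(\R)$, the problem \eqref{CH} has exactly one conservative solution.}

\section{Preliminary lemmas}

We first describe the change of variable at a fixed time. Let $u\in H^1(\R)$ with $\|u\|_{H^1}^2\le E$. Throughout, $C$ denotes constants depending only on $E$. Set
\begin{equation}\label{B}
h\doteq u^2+u_x^2,\qquad B(x)\doteq x+\int_{-\infty}^xh(y)\,dy,\qquad X\doteq B^{-1}.
\end{equation}
The function $B$ is locally absolutely continuous, so it maps null sets to null sets, and $B_x=1+h\ge1$. Therefore $X$ is an increasing bijection of $\R$ with Lipschitz constant at most $1$, and
\begin{equation}\label{X}
\beta-E\le X(\beta)\le\beta,\qquad (1+h\circ X)\,X_\beta=1\quad\hbox{a.e.}
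\end{equation}
If $f$ is locally absolutely continuous and $|f_x|\le C(1+h)$, then $|f(x)-f(y)|\le C|B(x)-B(y)|$. Thus $f\circ X$ is Lipschitz continuous with constant $C$, and its derivative is $(f_x\circ X)X_\beta$ a.e. By \eqref{Pfacts}, this applies to $f=u$, $P$ and $P_x$. Hence the functions
\begin{equation}\label{defs}
U\doteq u\circ X,\qquad \cP\doteq P\circ X,\qquad Q\doteq P_x\circ X,\qquad G\doteq U(1+U^2-2\cP)
\end{equation}
satisfy
\begin{equation}\label{lip}
\|U\|_{W^{1,\infty}}+\|\cP\|_{W^{1,\infty}}+\|Q\|_{W^{1,\infty}}+\|G\|_{W^{1,\infty}}\le C .
\end{equation}
When $u$ depends on time, we make these definitions for each $t$.

Definitions 1 and 2 do not include a uniform bound on $\|u(t)\|_{H^1}$. The first lemma supplies one, by checking that no energy enters from infinity.

\head{Lemma 1.} {\it Let $u$ be a conservative solution, let $T>0$, and set $J\doteq u(u_x^2+2P)$. Then $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$ on $[0,T]$, and $J\in L^1([0,T]\times\R)$. Moreover, for a.e.~$t\in[0,T]$,}
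\begin{equation}\label{Bt}
B(t,x)=B(0,x)-\int_0^tJ(s,x)\,ds\qquad\hbox{\it for a.e. }x .
\end{equation}

\head{Proof. 1.} Since $u$ is uniformly continuous and $\|u(t)\|_{L^2}$ is bounded, we have $|u|\le M$ on $[0,T]\times\R$ for some $M$. Let $\omega=e^{-\ve|x|}$, $0<\ve\le1/2$. From $\int P\omega\,dx=\int(u^2+u_x^2/2)(K*\omega)\,dx$ and \eqref{weight} we get
\begin{equation}\label{comp}
\frac13\int h\omega\,dx\le\int P\omega\,dx\le2\int h\omega\,dx,\qquad \int|J|\omega\,dx\le5M\int h\omega\,dx .
\end{equation}
All these quantities are integrable over $[0,T]$. To see this, choose $\psi\in C_c^\infty(\R)$ with $\int\psi=\int\omega$ and put $\theta=\psi'+\int_{-\infty}^x(\omega-\psi)$. Then $\theta$ and $\theta'$ decay exponentially, and $\omega=\psi-\psi''+\theta'$. By \eqref{Pfacts} and \eqref{CH}, for a.e.~$t$,
\[
\int P\omega\,dx=\int\Big(u^2+\frac{u_x^2}{2}\Big)\psi\,dx+\int\Big(u_t\,\theta-\frac{u^2}{2}\,\theta'\Big)dx .
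\]
The first term is integrable in time by Definition~2, and the second is bounded by Definition~1.

\head{2.} As $u$ is locally in $H^1$ in both variables, $(u^2)_t=2uu_t=-2u^2u_x-2uP_x$. Adding this to \eqref{bal} gives $h_t+J_x=0$, with initial value $h(0)$. In other words, for a.e.~$t$,
\begin{equation}\label{ht}
h(t)-h(0)=-\partial_x\int_0^tJ(s,\cdot)\,ds\qquad\hbox{in }\mathcal D'(\R).
\end{equation}
By step 1 we may test this identity with $\omega$, and \eqref{comp} gives
\[
\int h(t)\,\omega\,dx\le\|u_0\|_{H^1}^2+5M\ve\int_0^t\!\!\int h\omega\,dx\,ds .
\]
Apply Gronwall's lemma and let $\ve\to0$. This yields $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$ for a.e.~$t$, hence for every $t$ by weak lower semicontinuity. Now \eqref{Pfacts} shows that $J\in L^1([0,T]\times\R)$. By \eqref{ht}, the function $\int_0^tJ\,ds$ lies in $W^{1,1}(\R)$ and so vanishes at $-\infty$. Integrating \eqref{ht} in $x$ we obtain \eqref{Bt}.
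\finis

Next we transfer \eqref{Bt} to the inverse function $X$, and deduce the equation for $U$.

\head{Lemma 2.} {\it Let $u$ be a conservative solution and let $T>0$. After a modification on a null set of positive times, $X$ and $U$ are Lipschitz continuous on $[0,T]\times\R$ and satisfy \eqref{sys} almost everywhere.}

\head{Proof. 1.} By Lemma~1, the bounds \eqref{X} and \eqref{lip} hold uniformly in time. Let $\mathcal T$ be the set of times at which \eqref{Bt} holds. It has full measure and contains $0$. Fix $t\in\mathcal T$ and $\psi\in C_c^\infty(\R)$, and let $\Psi$ be a primitive of $\psi$. Since $x<X(t,\beta)$ if and only if $B(t,x)<\beta$, Fubini's theorem gives
\begin{align*}
\int\big[X(t,\beta)-X(0,\beta)\big]\psi(\beta)\,d\beta
&=\iint\big[{\bf 1}_{\{B(t,x)<\beta\}}-{\bf 1}_{\{B(0,x)<\beta\}}\big]\psi(\beta)\,d\beta\,dx\\
&=\int\big[\Psi(B(0,x))-\Psi(B(t,x))\big]dx\\
&=\int_0^t\!\!\int\psi(B(s,x))\,J(s,x)\,dx\,ds .
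\end{align*}
In the last line we applied the chain rule to the right side of \eqref{Bt}. For a.e.~$x$, this is an absolutely continuous function of time which equals $B(s,x)$ for a.e.~$s$.

Now substitute $x=X(s,\beta)$. Since $J=u(1+h)-u(1+u^2-2P)$, it follows from \eqref{X} that $J(s,X)X_\beta=U-GX_\beta$. As $\psi$ is arbitrary,
\[
X(t,\beta)=X(0,\beta)+\int_0^t(U-GX_\beta)(s,\beta)\,ds\qquad\hbox{for a.e. }\beta .
\]
The integrand is bounded, and $X$ is Lipschitz continuous in $\beta$. Thus $X$ is Lipschitz continuous on $\mathcal T\times\R$. For $t\notin\mathcal T$ we redefine $X$ by continuity and put $U=u(t,X)$. Then $U$ is continuous, and the first equation in \eqref{sys} holds a.e.

\head{2.} For $\ve>0$, consider the Lipschitz function $u^\ve(t,x)\doteq\ve^{-1}\int_x^{x+\ve}u(t,y)\,dy$. Its derivative $u^\ve_x$ is continuous in $(t,x)$. By Definition~1, for a.e.~$t$ the derivative $u^\ve_t(t,x)$ exists at \emph{every} $x$. At such times $u^\ve$ is therefore differentiable at every point $(t,x)$, and averaging \eqref{CH} over $[x,x+\ve]$ gives
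\begin{equation}\label{avg}
R^\ve\doteq u^\ve_t+uu^\ve_x=-\frac{P(t,x+\ve)-P(t,x)}{\ve}-\frac{\big(u(t,x+\ve)-u(t,x)\big)^2}{2\ve}.
\end{equation}
By the Cauchy--Schwarz inequality, the last fraction is at most $\frac12\int_x^{x+\ve}u_x^2\,dy$. Hence, for a.e.~$t$ and every $x$, we have $|R^\ve|\le C$ and $R^\ve\to-P_x$ as $\ve\to0$.

Set $U^\ve\doteq u^\ve(t,X)$. The chain rule and step 1 give
\[
U^\ve_t+GU^\ve_\beta=R^\ve(t,X)\qquad\hbox{a.e.}
\]
As $\ve\to0$, the right side tends to $-Q$ boundedly a.e., while $U^\ve\to U$ uniformly. Writing $GU^\ve_\beta=(GU^\ve)_\beta-G_\beta U^\ve$ and using \eqref{lip}, we obtain $U_t+GU_\beta=-Q$ in the sense of distributions. In particular $U_t$ is bounded. So $U$ is Lipschitz continuous and the equation holds a.e.
\finis

The last lemma compares the coefficients of \eqref{sys} for two functions $u$ and $\tilde u$. Time plays no role in it. A tilde marks the quantities associated with $\tilde u$.

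\head{Lemma 3.} {\it Let $\|u\|_{H^1}^2,\|\tilde u\|_{H^1}^2\le E$, and set $z\doteq|X-\tilde X|+|U-\tilde U|$. Then, pointwise on $\R$,}
\begin{equation}\label{key}
|Q-\tilde Q|+|G-\tilde G|\le C\,(z+K*z).
\end{equation}

\head{Proof.} Fix $\sigma\in\{1,-1\}$. By \eqref{Pfacts},
\[
(P_x+\sigma P)_x=\sigma(P_x+\sigma P)+\frac{1-u^2}{2}-\frac{1+h}{2}.
\]
Only the last term contains $u_x$, and by \eqref{X} it becomes a constant in the variable $\beta$. Indeed, $A\doteq Q+\sigma\cP$ satisfies
\[
A_\beta=bX_\beta-\frac12,\qquad\hbox{where}\quad b\doteq\sigma A+\frac{1-U^2}{2},\qquad\|b\|_{W^{1,\infty}}\le C .
\]
Consider the bounded Lipschitz function $W\doteq A-\tilde A-b\,(X-\tilde X)$. When we differentiate it, the terms containing $X_\beta$ cancel:
\[
W_\beta=(b-\tilde b)\tilde X_\beta-b_\beta(X-\tilde X).
\]
Since $b-\tilde b=\sigma W+\sigma b\,(X-\tilde X)-\frac12(U^2-\tilde U^2)$, we get $|W_\beta-\sigma\tilde X_\beta W|\le Cz$. Equivalently,
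\[
\big|(e^{-\sigma\tilde X}W)_\beta\big|\le Ce^{-\sigma\tilde X}z\qquad\hbox{a.e.}
\]
Integrate between $\beta$ and $\sigma\infty$, where $e^{-\sigma\tilde X}W$ vanishes. As $\tilde X$ is increasing and satisfies \eqref{X}, this gives
\[
|W(\beta)|\le C\int e^{-|\tilde X(\beta')-\tilde X(\beta)|}z(\beta')\,d\beta'\le Ce^{E}\int e^{-|\beta'-\beta|}z(\beta')\,d\beta' .
\]
Thus $|A-\tilde A|\le C(z+K*z)$ for both values of $\sigma$. The same bound follows for $|Q-\tilde Q|$ and $|\cP-\tilde\cP|$, and then for $|G-\tilde G|$ by \eqref{defs}.
\finis

\section{Proof of Theorem 2}

Existence is Theorem~1. Let $u,\tilde u$ be conservative solutions with $\|u_0\|_{H^1}^2,\|\tilde u_0\|_{H^1}^2\le E$, and fix $T>0$. By Lemma~1 the same bound holds at all times. Take $X,U$ and $\tilde X,\tilde U$ as in Lemma~2.

\head{1.} Subtracting the two systems \eqref{sys}, we find
\begin{align*}
(\partial_t+G\partial_\beta)(X-\tilde X)&=(U-\tilde U)-(G-\tilde G)\tilde X_\beta,\\
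(\partial_t+G\partial_\beta)(U-\tilde U)&=-(Q-\tilde Q)-(G-\tilde G)\tilde U_\beta .
\end{align*}
Here $|\tilde X_\beta|,|\tilde U_\beta|\le C$. By Lemma~3, the bounded Lipschitz function $z=|X-\tilde X|+|U-\tilde U|$ therefore satisfies
\[
z_t+Gz_\beta\le C\,(z+K*z)\qquad\hbox{a.e. on }[0,T]\times\R .
\]
Multiply by $\omega(\beta)=e^{-|\beta|/2}$ and integrate by parts. Using \eqref{lip} and \eqref{weight}, we obtain for a.e.~$t$
\begin{equation}\label{gron}
\frac{d}{dt}\int z\omega\,d\beta\le\int z\,\big[(G\omega)_\beta+C\omega+C\,K*\omega\big]d\beta\le C\int z\omega\,d\beta .
\end{equation}

\head{2.} Suppose that $u_0=\tilde u_0$. Then $z(0,\cdot)=0$, and \eqref{gron} gives $z\equiv0$. Thus $X=\tilde X$ and $u(t,X)=\tilde u(t,X)$. For a.e.~$t$ the map $X(t,\cdot)$ is onto $\R$, so $u(t)=\tilde u(t)$. By continuity $u=\tilde u$ on $[0,T]\times\R$, and $T$ was arbitrary.
\finis

\head{Remark.} Step 1 does not require equal initial data. It shows that the explicit distance
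\[
d(u,\tilde u)\doteq\int\big(|X-\tilde X|+|U-\tilde U|\big)\,e^{-|\beta|/2}\,d\beta
\]
on $H^1(\R)$ satisfies $d(u(t),\tilde u(t))\le e^{Ct}d(u_0,\tilde u_0)$ for a.e.~$t\ge0$, for any two conservative solutions of initial energy at most $E$.

\end{document}
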